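\documentclass[11pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\usepackage{amssymb}
\usepackage{latexsym}

\begin{document}

\title[On counting the zeros of rational harmonic functions]
{On counting the zeros of rational harmonic functions
by the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Khavinson and
Neumann~\cite{kn} that $\overline{r(z)} = z$ has at most $5n-5$ solutions
when $r$ is rational of degree $n > 1$.
The solutions are viewed as zeros of $n+1$ real functions of one real
variable and are counted with the intermediate value theorem.
The harmonic argument principle is not used, and singular zeros need no
separate treatment.
\end{abstract}
\maketitle

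\section{Introduction}

D. Khavinson and G. \'{S}wi\c{a}tek~\cite{ks} used complex dynamics to prove
that $p(z) - \overline{z}$ has at most $3n-2$ zeros when $p$ is a polynomial
of degree $n > 1$, confirming a case of a conjecture of
A. Wilmshurst~\cite{wil}.
Khavinson and G. Neumann~\cite{kn} carried the method over to rational
functions.
This note gives a simpler proof of their result:

\begin{theorem}
\label{thm:main}
If $r$ is a rational function of degree $n > 1$, then
\[
\#\{z \in \mathbb{C} : \overline{r(z)} = z\} \le 5n - 5 .
\]
\end{theorem}

The theorem has a physical meaning.
For $r(z) = \overline{w} + \sum_{j=1}^n m_j/(z - \zeta_j)$, the solutions are
the images of a light source at $w$ formed by point masses $m_j > 0$ at the
points $\zeta_j$.
The bound for such gravitational lenses had been conjectured by
S. H. Rhie~\cite{r:conj}.

The earlier proofs known to us share one plan.
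Fatou's theorem bounds the number of solutions with $|r'| < 1$, and an index
formula then bounds the number with $|r'| > 1$.
The formula is the argument principle for harmonic functions with poles or,
in the work of S.-Y. Lee and N. Makarov~\cite{lm}, the Lefschetz formula.
It is applied when there are no \textit{singular} solutions, those with
$|r'| = 1$, and more work is needed to remove this assumption.
In~\cite{kn}, and in the amended proof of R. Luce, O. S\`{e}te and
J. Liesen~\cite{lsl} (see also~\cite{lz}), that work consists of Fatou's
theorem for rationally neutral fixed points, a density lemma for functions
without singular zeros, and a perturbation argument.
The most economical version we know is that of Khavinson, E. Lundberg and
S. Perry~\cite[Section 2]{klp}, written for $r = c + 1/p$.
It avoids neutral fixed points.
It still uses the argument principle and the density lemma, and it quotes a
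result of W. Bergweiler and A. Eremenko that the values which a harmonic map
of bounded valence takes most often form an open set.

We keep only the attracting case of Fatou's theorem, and include its short
proof (Proposition~\ref{prop:fatou}).
The other tools just listed are all replaced by one count of intervals on the
real line (Lemma~\ref{lem:count}).
The idea is that $r(z) - \overline{z}$ is real along the $n+1$ curves on which
$z + r(z)$ is real, and decreases along them where $|r'| < 1$.
Between two consecutive zeros, singular or not, it must decrease through
$\varepsilon$ or through $-\varepsilon$.
This produces an attracting fixed point of $\overline{r} - \varepsilon$ or of
$\overline{r} + \varepsilon$.

\section{Acknowledgements}

Several ideas used here are borrowed.
The appeal to Fatou's theorem comes from~\cite{ks} and~\cite{kn}, as does the
device of adding a constant to $r$.
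Proposition~\ref{prop:fatou} is known
(\cite[Proposition 1]{kn}, \cite[Corollary 3.8]{gh}), and we prove it by
Fatou's classical method of inverse branches.
The M\"{o}bius normalization appears in~\cite{lsl}.
Following a curve on which one component of a map vanishes, while watching the
sign of the other, goes back to Gauss's first proof of the fundamental theorem
of algebra.
H. Witt~\cite{w} used the preimage of a line in the source plane to compute
lensed images, and Bergweiler and Eremenko~\cite{be} used the curves on which
a rational function is real to bound from below the number of solutions of a
related equation.
The use of two opposite shifts recalls Fatou's perturbation that makes half of
the neutral cycles attracting (see~\cite{mil}).
What we have not found elsewhere is the count in Lemma~\ref{lem:count} and the
resulting proof of Theorem~\ref{thm:main}.

\section{Preliminaries}

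Throughout, $r = p/q$ with $p$, $q$ coprime and $q$ monic, and
$n = \deg r = \max(\deg p, \deg q) > 1$.
We regard $g(z) = \overline{r(z)}$ as a map of the Riemann sphere
$\mathbb{C}_\infty$ and write $g^m$ for its $m$-th iterate.
A point $a$ \textit{attracts} $z$ if $g^m(z) \to a$.
Put
\begin{align*}
N(r) &= \#\{z \in \mathbb{C}_\infty : g(z) = z\}, \\
A(r) &= \#\{z \in \mathbb{C} : g(z) = z,\ |r'(z)| < 1\}.
\end{align*}
Both numbers are finite, since $g^2$ is a rational function of degree
$n^2 > 1$ and so has finitely many fixed points.

A \textit{critical point} of a rational function is a point of
$\mathbb{C}_\infty$ near which it is not injective, and the image of such a
point is a \textit{critical value}.
We need two textbook facts.
The first is the Riemann--Hurwitz count together with the monodromy theorem
(\cite{fo}, Sections 17.14 and 4).

\begin{fact}
\label{fact:cover}
A rational function $R$ of degree $d \ge 1$ has $2d-2$ critical points,
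counted with multiplicity.
If an open disk $D$ contains $R(a)$ but no critical value of $R$, then $R$ has
a meromorphic inverse branch on $D$ which sends $R(a)$ to $a$.
\end{fact}

The second is the continuity of roots (\cite{kato}, Chapter II, Section 5.2).

\begin{fact}
\label{fact:roots}
If the coefficients of a monic polynomial of degree $d$ depend continuously on
$t \in \mathbb{R}$, then its roots, repeated according to multiplicity, can be
listed as $d$ continuous functions of $t$.
\end{fact}

\noindent
In our application the roots are simple for all but finitely many $t$, so one
only has to follow them between those values and join the pieces.

\section{Attracting fixed points}

\begin{proposition}
\label{prop:fatou}
$A(r)$ is at most the number of distinct critical points of $r$.
In particular, $A(r) \le 2n-2$.
\end{proposition}

\noindent
\textit{Proof.}
We may assume that $A(r) \ge 2$.
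Let $a$ be any of the points counted by $A(r)$, and let $b$ be another.
Since $|r'| < 1$ at both, there is $\delta > 0$ such that each of them
attracts the open disk of radius $\delta$ around it.
Call the disk around $a$ $D$.
An orbit has at most one limit, so it suffices to show that $a$ attracts a
critical point of $r$.

Suppose it does not.
Then $r'(a) \ne 0$, and the orbits under $g$ of the critical points of $r$
miss $D$.
For even $m$, the iterate $g^m$ is a rational function, and by the chain rule
its critical values lie on these orbits.
By Fact~\ref{fact:cover}, $g^m$ has an inverse branch $h$ on $D$ with
$h(a) = a$, and $|h'(a)| = |r'(a)|^{-m}$.
Every point of $h(D)$ is attracted to $a$, so $|h - b| \ge \delta$ on $D$.
Cauchy's estimate for the derivative of $1/(h-b)$ at $a$ gives
\[
\frac{|r'(a)|^{-m}}{|a-b|^2} \le \frac{1}{\delta^2},
\]
which is false for large $m$.
$\Box$

\section{Proof of Theorem \ref{thm:main}}

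\begin{lemma}
\label{lem:count}
If $r(\infty) \ne \infty$, then there is $\varepsilon > 0$ such that
\[
N(r) \le n - 1 + A(r - \varepsilon) + A(r + \varepsilon).
\]
\end{lemma}

\noindent
\textit{Proof.}
Let $S(z) = z + r(z)$.
Since $\deg p \le \deg q = n$, the solutions of $S(z) = t$ are the roots of
$(z - t)\,q(z) + p(z)$, a monic polynomial of degree $n+1$.
By Fact~\ref{fact:roots}, we can list them as continuous functions
$z_0(t), \dots, z_n(t)$ of $t \in \mathbb{R}$.
The functions
\[
\varphi_j(t) = r(z_j(t)) - \overline{z_j(t)} = t - 2\operatorname{Re} z_j(t)
\]
are continuous and real.
Outside the finite set $E$ of critical values of $S$, the $z_j(t)$ are
distinct and are given by local inverses of $S$.
There $\varphi_j$ is real analytic, and
\begin{equation}
\label{eq:slope}
\varphi_j'(t) = 1 - 2\operatorname{Re}\frac{1}{1 + r'(z)}
= \frac{|r'(z)|^2 - 1}{|1 + r'(z)|^2},
\qquad z = z_j(t).
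\end{equation}

Each fixed point $z$ of $g$ has the form $z_j(t)$, because
$S(z) = z + \overline{z}$ is real, and then $\varphi_j(t) = 0$.
Conversely, if $\varphi_j(t) = 0$, then $t = S(z)$ for a fixed point $z$.
Thus $\varphi_0, \dots, \varphi_n$ have finitely many zeros, and at least
$N(r)$ in total.
These zeros cut the $n+1$ copies of $\mathbb{R}$ into at least $N(r) + n + 1$
open intervals, on each of which the corresponding $\varphi_j$ has constant
sign.

Discard the positive intervals that are unbounded to the right and the
negative intervals that are unbounded to the left.
There are at most $n$ of each kind.
Indeed, $r$ is bounded on a neighborhood of $\infty$, which $S$ maps onto a
neighborhood of $\infty$.
So for large $|t|$ some root satisfies $z_j(t) = t + O(1)$, and then
$\varphi_j(t) = -t + O(1)$ has the sign opposite to that of $t$.
Hence at least $N(r) - n + 1$ intervals remain, and on each of them either
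\begin{enumerate}
\item[(a)] $\varphi_j > 0$, and the right endpoint is a zero of $\varphi_j$,
or
\item[(b)] $\varphi_j < 0$, and the left endpoint is a zero of $\varphi_j$.
\end{enumerate}

Choose $\varepsilon > 0$ smaller than the supremum of $|\varphi_j|$ on each of
these intervals.
By analyticity, the $\varphi_j$ take only countably many values at the points
where $t \in E$ or $\varphi_j'(t) = 0$, so we may also require that
$\pm\varepsilon$ avoid these values.
By the intermediate value theorem, an interval of type (a) has a last point
$t$ with $\varphi_j(t) = \varepsilon$, and an interval of type (b) has a first
point $t$ with $\varphi_j(t) = -\varepsilon$.
In both cases $t \notin E$ and $\varphi_j'(t) \le 0$, so $\varphi_j'(t) < 0$
by the choice of $\varepsilon$.
By~\eqref{eq:slope}, the point $z = z_j(t)$ satisfies
\[
r(z) - \overline{z} = \pm\varepsilon, \qquad |r'(z)| < 1,
\]
and so is counted by $A(r - \varepsilon)$ or by $A(r + \varepsilon)$.
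Different intervals give different points, since $z$ determines $t = S(z)$
and, as $t \notin E$, also determines $j$.
Therefore $N(r) - n + 1 \le A(r - \varepsilon) + A(r + \varepsilon)$.
$\Box$

\bigskip

To prove the theorem, choose $b \in \mathbb{C}$ with $g(b) \ne b$.
Conjugating $g$ by $z \mapsto 1/(z - b)$ replaces $r(z)$ by
$1/(r(b + 1/z) - \overline{b})$, which is finite at $\infty$, and changes
neither $n$ nor $N(r)$.
We may therefore apply Lemma~\ref{lem:count}.
Since $r \pm \varepsilon$ have degree $n$, Proposition~\ref{prop:fatou} gives
\[
N(r) \le (n - 1) + 2\,(2n - 2) = 5n - 5. \qquad \Box
\]

\section{Final remarks}

Rhie~\cite{r:sharp} constructed lenses with $5n-5$ images, so the bound cannot
be lowered for any $n > 1$.

The shifts in Lemma~\ref{lem:count} cannot be omitted.
Consider $r(z) = z/(1+z^2)$, an example from~\cite{lsl}.
The fixed points of $g$ are $\pm i\sqrt{2}$, where $r' = 3$, and $0$, where
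$r' = 1$.
Thus $N(r) = 3$, although $n - 1 + 2A(r) = 1$.
On the real axis, $r(x) - x = -x^3/(1+x^2)$ decreases through both
$\varepsilon$ and $-\varepsilon$ near the singular zero.
This supplies the two attracting points that the lemma requires.

The proof counts fixed points on the whole sphere.
Moreover, neither the conjugation nor the shifts change the number of distinct
critical points.
We have therefore also proved the following:

\begin{corollary}
If a rational function $r$ of degree $n > 1$ has $k$ distinct critical points
in $\mathbb{C}_\infty$, then $\overline{r(z)} = z$ has at most $n - 1 + 2k$
solutions in $\mathbb{C}_\infty$.
\end{corollary}

This contains three other known bounds.
If $\deg p > \deg q$, then $\infty$ is a solution, which leaves at most $5n-6$
in the plane~\cite{lsl}.
If $r$ is a polynomial, then in addition $k \le n$, which leaves at most
$3n-2$~\cite{ks}.
If $r = c + 1/p$ with $p$ a polynomial, then again $k \le n$, and there are at
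most $3n-1$ solutions~\cite{klp}.

\end{document}
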